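\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rcas}{\mathsf{RCA}_0^*}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\wkls}{\mathsf{WKL}_0^*}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\rt}{\mathsf{RT}^2_2}
\newcommand{\idz}{\mathsf{I}\Delta_0}
\newcommand{\expax}{\mathsf{exp}}
\newcommand{\Cod}{\mathrm{Cod}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\num}[1]{\underline{#1}}

\title{Non-speedup for the chain-antichain principle\\ without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
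\maketitle

\begin{abstract}
We give a short proof of Kowalik's theorem that $\rcas$ polynomially simulates $\wkls+\cac$ with respect to $\forall\Pi^0_3$ sentences.
It rests on one interpretation in the ordinary sense, obtained by carrying out Skolem's ultrapower construction along a definable cut.
The argument needs no forcing, no case distinction on the available induction, and no results about $\rt$.
\end{abstract}

\section{Introduction}

The theory $\rcas$ of Simpson and Smith \cite{SS} is the variant of $\rca$ in which $\Sigma^0_1$-induction is given up in favour of bounded induction and the totality of exponentiation. Ramsey's theorem for pairs $\rt$ is $\forall\Pi^0_3$-conservative over this theory, and hence so are all the principles that follow from $\rcas+\rt$ \cite{KKY,FKK}. Although these principles have the same $\forall\Pi^0_3$ consequences, they differ in the size of the proofs that they provide.

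One says that $T_1$ is \emph{polynomially simulated} by $T_2$ with respect to a class $\Gamma$ if some polynomial-time algorithm turns every $T_1$-proof of a sentence in $\Gamma$ into a $T_2$-proof of that sentence. For Ramsey's theorem, Ko\l{}odziejczyk, Wong and Yokoyama obtained the following pair of results.

\begin{theorem}[{\cite[Theorems 2.1 and 3.1]{KWY}}]\label{thm:kwy}
With respect to $\forall\Pi^0_3$ sentences, $\wkl+\rt$ is polynomially simulated by $\rca$, but $\rcas+\rt$ has non-elementary speedup over $\rcas$.
\end{theorem}

Our subject is a weakening of $\rt$, the chain-antichain principle:
\begin{description}
\item[$\cac$] \itshape Every partial order on $\mathbb{N}$ has an unbounded chain or an unbounded antichain.
\end{description}
Kowalik showed that this principle gives no speedup, even together with weak K\"onig's lemma.

\begin{theorem}[Kowalik \cite{Kowalik}]\label{thm:main}
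The theory $\wkls+\cac$ is polynomially simulated by $\rcas$ with respect to $\forall\Pi^0_3$ sentences.
\end{theorem}

The proof in \cite{Kowalik} uses forcing interpretations, a technique that goes back to Avigad \cite{Avigad}, and has three cases. If $\Sigma^0_1$-induction holds, it invokes the first half of Theorem~\ref{thm:kwy}. If $\Sigma^0_1$-induction fails and there is no least $\Sigma^0_1$-definable cut, it forces a generic cut. In the remaining case it composes two forcing interpretations, one for a generic ultrapower and one for a generic cut in that ultrapower. Ko\l{}odziejczyk and Sun \cite{KS} have since proved the analogous theorem for stable Ramsey's theorem for pairs, again by forcing interpretations and building on \cite{Kowalik}.

We prove Theorem~\ref{thm:main} with no generic objects at all. The idea is to form an ultrapower from just one explicit family of functions $f_0,f_1,f_2,\dots$. The family is closed under Skolem functions for bounded formulas, and for each of its members it contains a solution to the corresponding finite instance of $\cac$. An ultrafilter for such a family can be read off the leftmost path through a binary tree. In $\rcas$ this path may exist only along a definable cut, but the functions with indices in a suitable shorter cut already have all the closure properties that we need. The outcome is a \emph{definable} model of $\wkls+\cac$. As the definition is fixed once and for all, its correctness may be checked model-theoretically, with no attention to proof size.

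Several ingredients are borrowed. The outline, an ultrapower followed by a cut that is controlled by the quadratic bound for finite $\cac$, is Kowalik's, and so is the function $g$ in Section~\ref{sec:family}. The thinning of finite sets comes from the indicator method of Kirby and Paris \cite{KP}, applied over $\rcas$ by Yokoyama \cite{Yokoyama}. The ultrapower is Skolem's \cite{Skolem}. Following a leftmost path along a cut, and then shortening the cut by Solovay's method, is the device behind the interpretation existence lemma; see \cite{Visser91} and \cite[Section 4.2]{Joosten}. Ordinary interpretations were used to show non-speedup for $\wkl$ by H\'ajek \cite{Hajek} and Wong \cite{Wong}. What we add is the observation that the whole construction for $\cac$ fits into one family of functions to which that device applies.

Section~\ref{sec:prelim} collects three classical lemmas. Section~\ref{sec:int} reduces polynomial simulation to the existence of a suitable interpretation, and Section~\ref{sec:construction} builds the interpretation.

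\section{Preliminaries}\label{sec:prelim}

We refer to \cite{HP} for fragments of arithmetic and to \cite{Pudlak} for proof size. The axioms of $\rcas$ are $\mathsf{PA}^-$, $\expax$, $\Delta^0_0$-induction and $\Delta^0_1$-comprehension, and $\wkls$ adds weak K\"onig's lemma. The theory $\rcas$ proves $\Sigma^0_1$-collection and allows functions to be defined by course-of-values recursion whenever an elementary bound on the values is available \cite{SS}. As in \cite{Kowalik}, we use a Hilbert-style calculus and fixed finite axiomatizations of $\rcas$ and $\wkls$. The binary numeral $\num{e}$ is the usual closed term of size $O(\log e)$ with value $e$.

A number is identified with the finite set of positions of ones in its binary expansion. Membership in this sense and the relation $2^x=y$ are $\Delta_0$. The theory $\idz$ proves that if $2^d$ exists, then every $\Delta_0$-definable subset of $[0,d)$ has a code. We write $|s|$ for the cardinality of $s$, and $\langle x,y\rangle$, $\langle x,y,z\rangle$ for Cantor's bijective codings of pairs and triples.

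A \emph{cut} is a nonempty initial segment closed under successor, possibly the whole model. A cut closed under multiplication is also closed under addition and pairing. For a proper cut $C$ in $N\vDash\idz$, we put $\Cod(N/C)=\{c\cap C : c\in N\}$. We use \emph{overspill}: a $\Delta_0$ formula with parameters that holds throughout $C$ also holds for some element above $C$.

\begin{lemma}[Solovay]\label{lem:short}
Every definable cut $J$ in a model of $\rcas$ contains a cut that is closed under multiplication and is defined uniformly from $J$.
\end{lemma}
\begin{proof}
The set $J_1=\{x:\forall y\in J\ (x+y\in J)\}$ is a cut contained in $J$ and closed under addition. Hence $\{x:\forall y\in J_1\ (xy\in J_1)\}$ is a cut contained in $J_1$, and it is closed under multiplication.
\end{proof}

We recall the proof of the next lemma to make it clear that $N$ need not satisfy $\expax$.

\begin{lemma}[{Simpson and Smith, cf.\ \cite[Theorem 4.8]{SS}}]\label{lem:ss}
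If $N\vDash\idz$ and $C$ is a proper cut in $N$ closed under exponentiation, then $(C,\Cod(N/C))\vDash\wkls$.
\end{lemma}
\begin{proof}
Replacing sets by their codes turns $\Delta^0_0$ formulas over $(C,\Cod(N/C))$ into $\Delta_0$ formulas over $N$, so $\Delta^0_0$-induction holds. By overspill, $2^d$ exists for some $d>C$. If a subset of $C$ and its complement are defined in $C$ by $\exists y\,\varphi(x,y)$ and $\exists y\,\psi(x,y)$, with $\varphi,\psi$ bounded, then this subset is the trace on $C$ of the coded set
\[
\{x<d : \exists y<d\ (\varphi(x,y)\wedge\forall z<y\ \neg\psi(x,z))\}.
\]
Finally, let $w$ code a binary tree that is infinite in the sense of $C$. For each $l\in C$ there is a string of length $l$ all of whose initial segments belong to $w$. Overspill gives such a string of length $l>C$, and it codes a path.
\end{proof}

The only combinatorics that we need is the following bound, which we prove by Mirsky's argument \cite{Mirsky}.

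\begin{lemma}[$\idz+\expax$]\label{lem:finite}
For $m\geq 2$, every finite partial order with more than $(m-1)^2$ elements has a chain or an antichain with $m$ elements.
\end{lemma}
\begin{proof}
Assign to each element $x$ the largest size of a chain with top $x$. If there is no chain with $m$ elements, then at most $m-1$ values occur, so some value occurs at least $m$ times. Distinct elements with the same value are incomparable.
\end{proof}

\section{Interpretations}\label{sec:int}

By an \emph{interpretation} we mean a finite list of formulas of second-order arithmetic, with a set parameter $P$, that define a domain of numbers, a domain of sets, and the meanings of $=,\leq,\in,0,1,+,\cdot$ on these domains. Equality may be interpreted by an equivalence relation. We write $\mathfrak{A}_P$ for the structure so defined. The translation $\varphi^P$ of a formula $\varphi$ is obtained by unnesting terms, relativizing quantifiers and replacing the atomic formulas by their definitions. For a finite theory $T$, a single formula $\Mod_T(P)$ says that $\mathfrak{A}_P$ is a well-defined structure satisfying $T$.

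We use two standard facts about syntax. The first is the line-by-line translation of proofs; see \cite[Section 7.3]{Visser92}, and \cite[Section 1.1]{KWY} for the treatment of terms.

\begin{lemma}\label{lem:translate}
Fix an interpretation and a finite theory $T$. From a $T$-proof of a sentence $\psi$ one can compute in polynomial time a proof in pure logic of $\Mod_T(P)\Rightarrow\psi^P$.
\end{lemma}

The second fact lets us treat all $\forall\Pi^0_3$ sentences at once.

\begin{lemma}\label{lem:universal}
There is a $\Delta^0_0$ formula $\delta(e,X,y,z)$, depending on $X$ only through $X\cap[0,z]$, for which the formula
\[
\pi(e)\ :=\ \exists X\,\forall y\,\exists z\ \delta(e,X,y,z)
\]
has the following property. From a $\forall\Pi^0_3$ sentence $\sigma$ one can compute in polynomial time a numeral $\num{e}$ and an $\rcas$-proof of $\neg\sigma\Leftrightarrow\pi(\num{e})$.
\end{lemma}
\begin{proof}
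Let $\Sat$ be the usual $\Sigma^0_1$ satisfaction predicate for $\Delta^0_0$ formulas with one set variable; $\rcas$ proves Tarski's conditions for it. Contract like quantifiers to bring $\neg\sigma$ into the form $\exists X\,\exists x\,\forall y\,\exists z\ \theta(X,x,y,z)$ with $\theta$ bounded, and let $e$ be the G\"odel number of $\theta$. One application of Tarski's conditions for each subterm and subformula gives a proof of $\theta\Leftrightarrow\Sat(\num{e},X,\langle x,y,z\rangle)$. These steps take polynomial time (cf.\ \cite[Section 3]{Pudlak}).

It remains to rewrite the single formula $\exists X\,\exists x\,\forall y\,\exists z\ \Sat(e,X,\langle x,y,z\rangle)$, with $e$ free, in the required form. To do so, store $x$ in $X$ and put the part starting with $\exists z$ into Kleene normal form. This takes one fixed proof.
\end{proof}

The following criterion contains all of our remaining reasoning about proof size. The formula $\Val_P(t,m)$ in it should be read as `the number $t$ of $\mathfrak{A}_P$ is a copy of the number $m$'.

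\begin{theorem}\label{thm:criterion}
Let $T\supseteq\rcas$ be a finite theory. Fix an interpretation and a formula $\Val_P(t,m)$ which implies that $t$ is in the domain of numbers. Suppose that whenever $(M,\X)\vDash\rcas$ and $e\in M$ satisfies $\pi(e)$, there is $P\in\X$ such that:
\begin{enumerate}[(i)]
\item $\mathfrak{A}_P\vDash T$;
\item the relation $\Val_P$ contains the pairs $(0^P,0)$ and $(1^P,1)$, and together with $(t,m)$ and $(t',m')$ it contains $(t+^Pt',\,m+m')$ and $(t\cdot^Pt',\,mm')$;
\item if $\Val_P(t,e)$, then $\mathfrak{A}_P\vDash\pi(t)$.
\end{enumerate}
Then $T$ is polynomially simulated by $\rcas$ with respect to $\forall\Pi^0_3$ sentences.
\end{theorem}
\begin{proof}
Conditions (i)--(iii) are expressed by one formula $\Good(P,e)$. By the completeness theorem, $\rcas$ proves
\begin{equation}\label{eq:fixed}
\forall e\,\bigl(\pi(e)\Rightarrow\exists P\ \Good(P,e)\bigr).
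\end{equation}
We fix one proof of this sentence.

Suppose that we are given a $T$-proof of a $\forall\Pi^0_3$ sentence $\sigma$. Using Lemma~\ref{lem:universal}, compute $\num{e}$ and a $T$-proof of $\forall t\,(t=\num{e}\Rightarrow\neg\pi(t))$. Now argue in $\rcas$ from the assumption $\Good(P,\num{e})$. By (i) and Lemma~\ref{lem:translate}, we derive
\begin{equation}\label{eq:translated}
\bigl(\forall t\,(t=\num{e}\Rightarrow\neg\pi(t))\bigr)^P.
\end{equation}
Next, going through the subterms $p$ of $\num{e}$ and using (ii) once for each, we derive
\[
\exists t\,\bigl(\Val_P(t,p)\wedge(t=p)^P\bigr).
\]
For $p=\num{e}$, this and (iii) contradict \eqref{eq:translated}. We have thus refuted $\exists P\ \Good(P,\num{e})$. By \eqref{eq:fixed} we get $\neg\pi(\num{e})$, and by Lemma~\ref{lem:universal} we get $\sigma$. Each part of this derivation is produced in polynomial time.
\end{proof}

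\section{A construction along a cut}\label{sec:construction}

We verify the hypothesis of Theorem~\ref{thm:criterion} for $T=\wkls+\cac$. Fix $(M,\X)\vDash\rcas$, a number $e\in M$ and a set $X\in\X$ such that $\forall y\,\exists z\ \delta(e,X,y,z)$. We first define a family of functions $f\in\X$, which will be the parameter $P$. Then we form an ultrapower $N$ from it and find a cut $C$ in $N$. The words `definable from $f$' will always mean definable in $(M,\X)$ by a formula that has $f$ as its only parameter and does not depend on $(M,\X)$, $e$ or $X$.

\subsection{A family of functions}\label{sec:family}

In this subsection we work in $(M,\X)$. By $\Sigma^0_1$-collection, the function
\[
g(a)=\min\{w>2^a : \forall y\leq a\ \exists z\leq w\ \delta(e,X,y,z)\}
\]
is total. Define a set $A$ by recursion: $0\in A$, and a number $x>0$ is in $A$ if and only if $x=g(a)$ for the largest $a<x$ in $A$. Then $A$ has no largest element, so it is unbounded. Moreover, $g(a)\leq a'$ whenever $a<a'$ are in $A$.

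We need two elementary functions, one for solving instances of $\cac$ and one for witnessing bounded formulas. Call a finite set of pairs an \emph{order} if it is irreflexive and transitive.
\begin{itemize}
\item $R(s,r)$ is a subset of $s\setminus\{\min s\}$ of the largest possible cardinality, subject to the requirement that if $r$ is an order, then the subset is a chain or an antichain in $r$. Ties are broken by taking the least code, and $R(\emptyset,r)=\emptyset$.
\item $F(j,x,y)$ is the least $z\leq(x+y+2)^j$ such that $(x,y,z)$ satisfies the $\Delta_0$ formula with G\"odel number $j$. It is $0$ if there is no such $z$.
\end{itemize}
For $m\geq2$ we have $m^2-1>(m-1)^2$, so Lemma~\ref{lem:finite} gives
\begin{equation}\label{eq:sqrt}
|s|\geq m^2\ \Rightarrow\ |R(s,r)|\geq m.
\end{equation}

Now define $f_i(n)$, for all $i$ and $n$, by recursion on $i$:
\begin{align*}
f_0(n)&=A\cap[0,n], & f_{2t+2}(n)&=R\bigl(f_{2t}(n),f_t(n)\bigr),\\
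f_1(n)&=X\cap[0,n], & f_{2\langle j,t,u\rangle+3}(n)&=F\bigl(j,f_t(n),f_u(n)\bigr).
\end{align*}
If $i\geq2$ and $L\geq2$ bounds the values $f_{i'}(n)$ for $i'<i$, then $f_i(n)\leq L^{3i}$. Hence $f_i(n)\leq 2^{(n+1)(3i+1)^i}$. The recursion is therefore bounded, and the whole family $f$ is a set in $\X$.

We write $s_t$ for $f_{2t}$, so that $s_{t+1}(n)=R(s_t(n),f_t(n))$. The following hold for all $n$ and $t$.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item $s_u(n)\subseteq s_t(n)\setminus\{\min s_t(n)\}$ for all $u>t$.
\item If $f_t(n)$ is an order, then $s_{t+1}(n)$ is a chain or an antichain in it.
\item If $a<a'$ are in $s_0(n)$, then $2^a<a'$ and $\forall y\leq a\ \exists z\leq a'\ \delta(e,f_1(n),y,z)$.
\end{enumerate}
Here (F1) follows by bounded induction on $u$. In (F3) we may replace $X$ by $f_1(n)$ because $z\leq a'\leq n$. With the set variable replaced by a code in this way, $\delta$ is a $\Delta_0$ formula.

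\begin{lemma}\label{lem:nonempty}
There is a cut $I$ definable from $f$ such that for each $t\in I$ the set $s_t(n)$ is nonempty for all sufficiently large $n$.
\end{lemma}
\begin{proof}
Since $A$ is unbounded, $J=\{i:\exists n\ |s_0(n)|\geq i\}$ is a cut. Shorten it to a cut $J'$ closed under multiplication, and put
\[
I=\{t : 2^{2^t}\in J'\}.
\]
This is a cut, because $2^{2^{t+1}}$ is the square of $2^{2^t}$. If $t\in I$, then $|s_0(n)|\geq 2^{2^t}$ for all sufficiently large $n$. For such $n$, bounded induction and \eqref{eq:sqrt} give $|s_u(n)|\geq2^{2^{t-u}}$ for all $u\leq t$.
\end{proof}

\subsection{Skolem ultrapower}

The next lemma provides as much of an ultrafilter as we need. Its proof uses no induction for unbounded formulas.

\begin{lemma}\label{lem:filter}
There are a cut $K\subseteq I$ closed under multiplication and a notion of `almost all $n\in M$', both definable from $f$, such that:
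\begin{enumerate}[(a)]
\item whatever holds for all sufficiently large $n$ holds for almost all $n$, and whatever holds for almost all $n$ holds for some $n$;
\item if two properties hold for almost all $n$, then so does every consequence of their conjunction;
\item for $t,u\in K$, either $f_t(n)\leq f_u(n)$ for almost all $n$, or $f_t(n)>f_u(n)$ for almost all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a binary string $\tau\in M$, let $E_\tau$ be the set of those $n$ for which
\[
\tau(\langle t,u\rangle)=1\ \Leftrightarrow\ f_t(n)\leq f_u(n)
\]
holds at every position $\langle t,u\rangle$ of $\tau$. Thus $E_\tau=E_{\tau0}\cup E_{\tau1}$, and $E_\tau\subseteq E_\rho$ when $\tau$ extends $\rho$. Call $\tau$ \emph{leftmost} if $E_\tau$ is unbounded and, for every initial segment of $\tau$ of the form $\rho1$, the set $E_{\rho0}$ is bounded.

The empty string is leftmost, and so is every initial segment of a leftmost string. If $\tau$ is leftmost, then so is $\tau0$ or $\tau1$, according to whether $E_{\tau0}$ is unbounded or bounded. Hence the lengths of leftmost strings form a cut $K_0$. Let $K$ be obtained from $K_0\cap I$ by Lemma~\ref{lem:short}.

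Of any two leftmost strings, one extends the other. Otherwise they would extend $\rho0$ and $\rho1$ for some $\rho$, and $E_{\rho0}$ would be both unbounded and bounded.

Say that a property holds for \emph{almost all $n$} if, for some leftmost $\tau$, it holds for all sufficiently large $n\in E_\tau$. Then (a) is immediate, and (b) follows by taking the longer of two leftmost strings. For (c), note that $\langle t,u\rangle+1\in K_0$. If $\tau$ is a leftmost string of this length, then the truth value of $f_t(n)\leq f_u(n)$ is constant on $E_\tau$.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $H(x_1,\dots,x_k)$ be a function on $M$ that is defined by a $\Delta_0$ formula without parameters and is bounded by a standard polynomial. For all $t_1,\dots,t_k\in K$ there is $u\in K$ such that $f_u(n)=H(f_{t_1}(n),\dots,f_{t_k}(n))$ for all $n$.
\end{lemma}
\begin{proof}
Let $k=2$, and let $j$ be the G\"odel number of a $\Delta_0$ definition of the graph of $H$. Padding the definition with trivial conjuncts, we may assume that $H(x,y)\leq(x+y+2)^j$. Then $H(x,y)=F(j,x,y)$. Since $j$ is standard, $u=2\langle j,t_1,t_2\rangle+3$ belongs to $K$ and is as required. For $k<2$, add dummy arguments. For $k>2$, first apply the binary case repeatedly to the pairing function.
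\end{proof}

Identify $t,u\in K$ if $f_t(n)=f_u(n)$ for almost all $n$. Let $[t]$ be the class of $t$, and let $N=\{[t]:t\in K\}$. Put $[t]\leq[u]$ if $f_t(n)\leq f_u(n)$ for almost all $n$. Interpret $0,1,+,\cdot$ pointwise, which is possible by Lemma~\ref{lem:closure}. For a tuple $\bar t$ from $K$, we use the obvious abbreviations $[\bar t\,]$ and $f_{\bar t}(n)$. We have the usual form of \L{}o\'s's theorem.

\begin{lemma}\label{lem:los}
For every $\Delta_0$ formula $\varphi$ and every tuple $\bar t$ from $K$,
\[
N\vDash\varphi([\bar t\,])\quad\text{if and only if}\quad M\vDash\varphi(f_{\bar t}(n))\text{ for almost all }n.
\]
In particular, $N\vDash\idz$.
\end{lemma}
\begin{proof}
We show, by induction on $\varphi$ in the metatheory, that for almost all $n$ the truth value of $\varphi(f_{\bar t}(n))$ in $M$ equals that of $\varphi([\bar t\,])$ in $N$. This suffices by Lemma~\ref{lem:filter}(a) and (b). Terms are evaluated pointwise, so the atomic case follows from Lemma~\ref{lem:filter}(c), used twice for an equation. The steps for connectives follow from (b).

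Let $\varphi(\bar x)$ be $\exists y\,\psi(y,\bar x)$, where $\psi$ includes the bound on $y$ as a conjunct and the claim is known for $\psi$. If $N\vDash\psi([u],[\bar t\,])$ for some $u\in K$, then $f_u(n)$ witnesses $\varphi(f_{\bar t}(n))$ for almost all $n$. Suppose instead that $N\vDash\neg\varphi([\bar t\,])$. Let $H(\bar x)$ be the least $y$ such that $\psi(y,\bar x)$, or $0$ if there is none. By Lemma~\ref{lem:closure}, there is $u\in K$ with $f_u(n)=H(f_{\bar t}(n))$ for all $n$. Since $N\vDash\neg\psi([u],[\bar t\,])$, for almost all $n$ the number $H(f_{\bar t}(n))$ is not a witness for $\varphi(f_{\bar t}(n))$. For these $n$ there is no witness at all.

It follows that $N$ satisfies every $\Pi_1$ sentence true in $M$, and $\idz$ is axiomatized by such sentences.
\end{proof}

\subsection{Definable cut}

For $t\in K$, let $S_t=[2t]$ be the element of $N$ represented by the function $s_t$, viewed as a coded set. By Lemmas~\ref{lem:nonempty} and~\ref{lem:los}, each $S_t$ is nonempty. Put
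\[
m_t=\min S_t,\qquad C=\{x\in N : x\leq m_t\text{ for some }t\in K\}.
\]

\begin{lemma}\label{lem:cut}
The structure $(C,\Cod(N/C))$ satisfies $\wkls+\cac$. It also satisfies $\pi([v])$ for every $[v]\in C$ such that $f_v(n)=e$ for almost all $n$.
\end{lemma}
\begin{proof}
The statements (F1)--(F3) are $\Delta_0$, so Lemma~\ref{lem:los} transfers them to $N$. By (F1), for $t<u$ in $K$ we have $m_t<m_u$ and $m_u\in S_t$. Consequently,
\begin{equation}\label{eq:cofinal}
S_t\cap C\text{ is unbounded in }C\text{ for each }t\in K.
\end{equation}
All the $m_t$ belong to $S_0$, so (F3) gives $2^{m_t}<m_{t+1}$. Thus $C$ is a cut closed under exponentiation. It is proper, because the number $S_0$ exceeds all the $m_t$. By Lemma~\ref{lem:ss}, the structure satisfies $\wkls$.

To verify $\cac$, let $\preccurlyeq$ be a partial order on $C$ coded by $r\in N$. By overspill, $r$ defines a partial order on $[0,d]$ for some $d>C$. Then
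\[
\{\langle x,y\rangle\in r : x,y\leq d\wedge x\neq y\}
\]
is an order in $N$, and on $C$ it agrees with the strict part of $\preccurlyeq$. Like every element of $N$, its code is $[t]$ for some $t\in K$. By (F2), $S_{t+1}$ is a chain or an antichain in $[t]$. By \eqref{eq:cofinal}, $S_{t+1}\cap C$ is an unbounded chain or antichain in $\preccurlyeq$.

Finally, let $v$ be as in the statement. Then (F3) transfers to $N$ with $[v]$ in place of $e$. Let $B\in N$ be the element represented by $f_1$. Given $y\in C$, choose $t\in K$ with $y\leq m_t$. There is $z\leq m_{t+1}$ such that $N\vDash\delta([v],B,y,z)$. Since $z\in C$ and $\delta$ is bounded, the set $B\cap C$ witnesses $\pi([v])$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The structure $(C,\Cod(N/C))$ is given by a fixed interpretation with parameter $P=f$. Its domain of numbers is
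\[
D=\{t\in K : \text{for some }u\in K,\ f_t(n)\leq\min s_u(n)\text{ for almost all }n\},
\]
and its domain of sets is $K$. An unnested atomic formula, such as $t+t'=u$ or $t\in u$, holds if the corresponding relation, such as $f_t(n)+f_{t'}(n)=f_u(n)$ or $f_t(n)\in f_u(n)$, holds for almost all $n$. This describes the right structure by Lemma~\ref{lem:los}, and all of it is definable from $f$ by Lemma~\ref{lem:filter}.

Let $\Val_f(t,m)$ say that $t\in D$ and $f_t(n)=m$ for almost all $n$. Condition (ii) of Theorem~\ref{thm:criterion} holds because the operations are defined pointwise and $C$ is closed under them. Conditions (i) and (iii) are Lemma~\ref{lem:cut}. Hence Theorem~\ref{thm:criterion} applies to $T=\wkls+\cac$.
\end{proof}

We end with two comments. First, if $\sigma$ is $0=1$, then $\rcas$ proves the corresponding sentence $\pi(\num{e})$. So \eqref{eq:fixed} also shows that $\rcas$ interprets $\wkls+\cac$ in the ordinary sense, with a parameter.

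Second, the size of the bound in \eqref{eq:sqrt} matters only in Lemma~\ref{lem:nonempty}, where it allows us to work with a cut $J'$ closed under multiplication. For arbitrary colourings of pairs, the same step would call for a cut closed under exponentiation, which shortening does not provide. This agrees with the speedup in Theorem~\ref{thm:kwy}.

\end{document}
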